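\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notterm}{Notation--Terminology}
\newtheorem*{example*}{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hmu}{\widehat{\mu}}
\DeclareMathOperator{\Ad}{Ad}
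\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Mixing and Ergodicity of Singular Measures]{On Mixing and Ergodicity of Singular Measures in Almost Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60B15, 43A05; Secondary 22E30, 37H15, 60J50}

\begin{abstract}
Let $\mu$ be a probability measure with finite first moment on an almost connected locally compact group $G$. We do not assume that $\mu$ is spread-out. For unimodular $G$ we determine exactly when $\mu$ is ergodic and when it is mixing by convolutions, and we show that weak mixing implies mixing. On any connected group, a symmetric adapted $\mu$ is mixing if and only if the group is amenable. The main tool is an entropy inequality valid for every action of a connected Lie group: the Furstenberg entropy of a stationary measure is at most the sum of the absolute values of the Lyapunov exponents of the adjoint representation. We also show that on a compactly generated Lie group, a centered adapted measure is ergodic if and only if its rate of escape is zero.
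\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This paper studies random walks on Lie groups whose step distribution may be entirely singular, for instance carried by finitely many generators of a dense subgroup. Anoussis and Gatzouras \cite{AG} characterized the ergodic and the mixing measures on motion groups among the \emph{spread-out\/} ones, those with a convolution power that is not singular with respect to Haar measure. They noted that this hypothesis is superfluous on Abelian and on compact groups. We show that on a far larger class of groups it can be traded for a moment condition.

Our basic tool is the inequality
\begin{equation}\label{EI}
h_\mu(\nu)\ls\abs{\gamma_1}+\cdots+\abs{\gamma_d}.
\end{equation}
Here $\mu$ is a probability measure with finite first moment on a connected Lie group $G$ of dimension $d$, and $\gamma_1\gr\cdots\gr\gamma_d$ are its Lyapunov exponents in the adjoint representation. The measure $\nu$ is any $\mu$-stationary probability measure on any compact metrizable $G$-space, and $h_\mu(\nu)$ is its Furstenberg entropy. The right-hand side does not depend on the space, which may well be infinite-dimensional.

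Write $L^1_0(G)$ for the integrable functions with integral zero. Following Rosenblatt \cite{Ros}, a probability measure $\mu$ on a locally compact group is called \emph{ergodic}, \emph{weakly mixing}, or \emph{mixing\/} (by convolutions) if, respectively,
\[
\Bigl\lVert\frac1n\sum_{k=0}^{n-1}f\ast\mu^k\Bigr\rVert_1\to0,\qquad
\frac1n\sum_{k=0}^{n-1}\Bigl\lvert\int_G (f\ast\mu^k)\,\varphi\,d\lambda_G\Bigr\rvert\to0,\qquad
\norm{f\ast\mu^n}_1\to0
\]
for all $f\in L^1_0(G)$ and $\varphi\in L^\infty(G)$. It is \emph{adapted\/} if its support generates a dense subgroup. We prove the following.

\begin{itemize}
\item[(A)] Inequality \eqref{EI} holds (Theorem \ref{ruelle}). It is deduced from an inequality valid for all probability measures on all second countable locally compact groups (Theorem \ref{general}).
\item[(B)] Let $G$ be almost connected and let $\mu$ have finite first moment. Suppose that $G$ is unimodular, or more generally that $\int\log\varDelta_G\,d\mu\gr0$. Then $\mu$ is ergodic if and only if it is adapted, $G$ is amenable, and
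\begin{equation}\label{D}
\int_G\log\varDelta_{G/N}(gN)\,d\mu(g)=0\quad\text{for every closed normal subgroup }N.
\end{equation}
It is mixing if and only if, in addition,
\begin{equation}\label{Ch}
\abs{\hmu(\chi)}<1\quad\text{for every non-trivial character }\chi\text{ of }G
\end{equation}
(Theorem \ref{main}).
\item[(C)] On a compactly generated Lie group, with any number of components, a centered adapted measure is ergodic if and only if its rate of escape is zero (Theorem \ref{speed}).
\end{itemize}
Rosenblatt asked whether weak mixing implies mixing. This is known for groups with small invariant neighborhoods \cite{Jaw2}, and is proved for spread-out measures on motion groups in \cite{AG}. We obtain it for all the measures in (B) and (C) (Corollary \ref{wm}).

We now place these results in context. On Abelian groups, ergodicity and mixing are characterized by the theorems of Choquet and Deny \cite{ChD} and of Foguel \cite{Fog}, and \eqref{Ch} is Foguel's condition. For spread-out measures on connected groups there is a complete theory of bounded harmonic functions under a first moment, due to Raugi \cite{Rau} and building on Furstenberg \cite{Fur1} and Azencott \cite{Az}. For such measures the ergodicity criterion in (B) is thus essentially classical. Jaworski \cite{Jaw1} treated spread-out measures on groups of polynomial growth with no moment condition.

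Much less has been known for measures that are not spread-out. Guivarc'h \cite{Gu1} proved that an adapted measure on a nilpotent group is ergodic if it has a moment of some positive order. Under stronger moment conditions there are local limit theorems on nilpotent Lie groups \cite{BB} and on Euclidean motion groups \cite{Varj}. These groups all have polynomial growth. Recently B\'enard and Frisch \cite{BF} classified the connected Lie groups on which \emph{every\/} adapted measure is ergodic. Every connected nilpotent Lie group of step at least four fails to have this property, even for symmetric measures, so some moment condition is needed in (B). What (B) shows is that a first moment restores the classical picture, on groups of exponential growth as well. For example, a symmetric adapted measure with finite first moment on a connected amenable group is always mixing (Corollary \ref{symm}).

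For discrete groups, (C) is known from the work of Kaimanovich and Vershik \cite{KV}, Varopoulos \cite{Varo}, and Karlsson and Ledrappier \cite{KL}. The implication from ergodicity to zero rate of escape is that of \cite{KL} and needs no regularity. The new part is the other implication, for which the entropy theory on non-discrete groups has relied on densities \cite{Gu2,Der}.

The sign condition in (B) cannot be omitted. When it fails, ergodicity is not determined by $G$ and the Lyapunov exponents (Section \ref{final}), and we give no criterion in that case.

The principle that vanishing Lyapunov exponents force a stationary measure to be invariant goes back to Furstenberg \cite{Fur2}. Its quantitative form, a bound on entropy by exponents, is due to Ledrappier \cite{Led2} for projective actions and to Baxendale \cite{Bax} for diffeomorphisms. Their arguments use the finite dimension of the space acted upon, which is not available for the spaces that represent harmonic functions. We count in the group instead. If the entropy is positive, the first $n$ steps of the walk can be partly read off from one random point of the space. They can still be read off after this point is moved by a group element that stays small under conjugation along the path. So the entropy is bounded by the cost of guessing the position of the walk to that accuracy. The sets of such small elements are random versions of those used by Bowen \cite{Bow} for the entropy of an automorphism. The resulting bound extends Guivarc'h's inequality between entropy, growth and rate of escape \cite{Gu2}. Our count of the typical positions is in the spirit of Ledrappier's work on discrete linear groups \cite{Led1}.

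\begin{notterm}
Groups are locally compact and Hausdorff, Lie groups are second countable, and measures are regular. The identity component of $G$ is $G^0$, and $G$ is \emph{almost connected\/} if $G/G^0$ is compact. We write $\lambda_G$ for a left and $m_G$ for a right Haar measure. The modular function is given by $\lambda_G(Bx)=\varDelta_G(x)\lambda_G(B)$, so that $\varDelta_G(x)=\abs{\det\Ad x}^{-1}$ on a Lie group. A character is a continuous homomorphism $\chi$ into the circle, and $\hmu(\chi)=\int\bar\chi\,d\mu$. The image of $\mu$ under inversion is $\check\mu$. For real $t$ we put $t^\pm=\max\set{\pm t,0}$.

If $G$ is generated by a compact symmetric neighborhood $C$ of $e$, we let $\abs{x}=\min\set{k\gr0\colon x\in C^k}$. The measure $\mu$ has \emph{finite first moment\/} if $\int\abs{g}\,d\mu(g)<\infty$; this does not depend on $C$. It is \emph{centered\/} if moreover every continuous homomorphism $G\to\R$ has $\mu$-integral zero.

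For second countable $G$, we let $(g_n)_{n\in\Z}$ be the coordinates on $(\varOmega,\PP)=(G,\mu)^{\Z}$, and $\theta$ the shift, $g_n\circ\theta=g_{n+1}$. The random walk is $X_0=e$, $X_n=g_1\cdots g_n$. Under a first moment, $\abs{X_n}/n$ converges almost surely and in mean to a constant $\ell(\mu)$, the \emph{rate of escape}.

The operator $P\varphi(x)=\int\varphi(xg)\,d\mu(g)$ on $L^\infty(G)$ is the adjoint of $f\mapsto f\ast\mu$, and its fixed points are the \emph{harmonic\/} functions. We call $\varphi$ \emph{uniformly continuous\/} if $\sup_x\abs{\varphi(ux)-\varphi(x)}\to0$ as $u\to e$.

A \emph{$G$-space\/} is a compact metrizable space $Y$ with a jointly continuous action of $G$. A probability measure $\nu$ on $Y$ is \emph{stationary\/} if $\int g\nu\,d\mu(g)=\nu$. Its Furstenberg entropy is
\[
h_\mu(\nu)=\int_G D(g\nu\,\Vert\,\nu)\,d\mu(g)\in[0,\infty],
\]
where $D$ denotes relative entropy. It vanishes exactly when $g\nu=\nu$ for all $g\in\supp\mu$.
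\end{notterm}

\section{Necessary Conditions for Ergodicity and Mixing}
\label{nec}

The Ces\`aro averages of $f\ast\mu^k$ tend to zero precisely when $f$ is in the closure of $\set{f'-f'\ast\mu\colon f'\in L^1(G)}$. The annihilator of this space consists of the harmonic functions. This gives the following standard fact (see \cite{Ros}).

\begin{fact}\label{liouville}
A probability measure is ergodic if and only if all its harmonic functions are almost everywhere constant.
\end{fact}

The first necessary conditions are well known too.

\begin{lemma}\label{easy}
If $\mu$ is ergodic, then $\mu$ is adapted and $G$ is amenable. If $\mu$ is mixing, then it is ergodic and satisfies \eqref{Ch}.
\end{lemma}

\begin{proof}
If $H$ is the closed subgroup generated by $\supp\mu$, then bounded continuous functions on $G/H$ are harmonic. So ergodicity gives $H=G$. It also makes the Ces\`aro averages of $f\ast\mu^k$ asymptotically left invariant for any probability density $f$, so $G$ is amenable. Mixing clearly implies ergodicity. For a non-trivial character $\chi$ there is $f\in L^1_0(G)$ with $\int f\bar\chi\,d\lambda_G=1$, and then
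\begin{equation}\label{char}
\int_G(f\ast\mu^n)\,\bar\chi\,d\lambda_G=\hmu(\chi)^n .
\end{equation}
Hence mixing implies \eqref{Ch}.
\end{proof}

We use the multiplicative ergodic theorem in the following form (see \cite{Arn}).

\begin{fact}[Oseledets]\label{met}
Let $\pi$ be a continuous representation of a Lie group $G$ on a Euclidean space $E$, with $\log^+\norm{\pi(g)^{\pm1}}$ both $\mu$-integrable. If $\sigma_i$ denotes the $i$-th singular value, then $n^{-1}\log\sigma_i(\pi(X_n))$ converges almost surely to a constant. These constants, the exponents of $\pi$, have sum $\int\log\abs{\det\pi(g)}\,d\mu(g)$. Almost surely there is a splitting $E=\bigoplus_\gamma E_\gamma(\omega)$, measurable in $\omega$, in which $\dim E_\gamma(\omega)$ is the multiplicity of the exponent $\gamma$,
\[
\pi(X_n)^{-1}E_\gamma(\omega)=E_\gamma(\theta^n\omega),\qquad\text{and}\qquad
\tfrac1n\log\norm{\pi(X_n)^{-1}v}\to-\gamma
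\]
uniformly over unit vectors $v\in E_\gamma(\omega)$. If $E'$ is an invariant subspace, the exponents on $E$ are those on $E'$ together with those on $E/E'$.
\end{fact}

A finite first moment gives the integrability for every $\pi$. By the \emph{exponents of $\mu$} we mean the exponents $\gamma_1\gr\cdots\gr\gamma_d$ of the adjoint representation on the Lie algebra $\fg$. Thus
\begin{equation}\label{sum}
\gamma_1+\cdots+\gamma_d=-\int_G\log\varDelta_G\,d\mu .
\end{equation}

\begin{proposition}\label{nonneg}
Let $G$ be a Lie group with finitely many components. If $\mu$ is ergodic and has finite first moment, then none of its exponents is negative.
\end{proposition}

\begin{proof}
Consider the random subspace
\[
\fp(\omega)=\bigoplus_{\gamma\gr0}E_\gamma(\omega)
=\Bigl\lbrace v\in\fg\colon\limsup_{n}\tfrac1n\log\norm{\Ad(X_n)^{-1}v}\ls0\Bigr\rbrace .
\]
It depends only on $g_1,g_2,\ldots$, and $\fp(\omega)=\Ad(X_n)\fp(\theta^n\omega)$. For a continuous function $F$ on the Grassmannian, $\varphi(x)=\E F(\Ad(x)\fp)$ is bounded, continuous and harmonic, hence constant. Also $\varphi(X_n)=\E[F(\fp)\mid g_1,\ldots,g_n]\to F(\fp)$ almost surely. Therefore $\fp$ is almost surely a fixed subspace, and this subspace is $\Ad(G)$-invariant.

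Suppose that some exponent is negative. Then $\fg/\fp\neq0$, and all the exponents of the representation $\pi$ of $G$ on $\fg/\fp$ are negative. So $\norm{\pi(X_n)}\to0$. On the other hand, for $v\notin\fp$ the operator $\pi(\exp v)$ fixes the image of $v$. The analytic function $\det(\pi(x)-1)$ thus vanishes on a non-empty open subset of $G^0$, and hence on $G^0$. Every $x\in G$ has a positive power in $G^0$, so $\pi(x)$ has an eigenvalue of modulus one. This is a contradiction.
\end{proof}

\section{Stationary Measures and Harmonic Functions}
\label{stat}

In this Section $G$ is second countable. We recall, with proofs, the standard passage from stationary measures to ergodicity and mixing, to make clear that it needs no regularity.

\begin{definition}
A probability measure $\mu$ is a \emph{Choquet--Deny measure\/} if every bounded, uniformly continuous, harmonic $\varphi$ satisfies $\varphi(xg)=\varphi(x)$ for all $x\in G$ and $g\in\supp\mu$.
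\end{definition}

\begin{lemma}\label{stiff}
If $h_\mu(\nu)=0$ for every stationary measure $\nu$ on every $G$-space, then $\mu$ is a Choquet--Deny measure.
\end{lemma}

\begin{proof}
Let $G$ act on continuous functions by $(gy)(x)=y(xg)$, and let $\varphi$ be bounded, uniformly continuous and harmonic. The orbit of $\varphi$ is equicontinuous, so its closure $Y$ for locally uniform convergence is a $G$-space. For each $x$, the sequence $(X_n\varphi)(x)=\varphi(xX_n)$ is a bounded martingale. By separability and equicontinuity, $X_n\varphi$ converges almost surely to a point $y_\infty(\omega)\in Y$. Since $y_\infty(\omega)=g_1y_\infty(\theta\omega)$, the law $\nu$ of $y_\infty$ is stationary. Moreover $\varphi(x)=\int y(x)\,d\nu(y)$ for all $x$. For $g\in\supp\mu$ we have $g\nu=\nu$, and so $\varphi(xg)=\int y(x)\,d(g\nu)(y)=\varphi(x)$.
\end{proof}

\begin{lemma}\label{spacetime}
Suppose that $\mu$ is adapted and that $\mu\otimes\delta_1$ is a Choquet--Deny measure on $G\times\Z$. Then $\mu$ is ergodic. If \eqref{Ch} holds as well, then $\mu$ is mixing.
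\end{lemma}

\begin{proof}
An adapted Choquet--Deny measure is ergodic. Indeed, if $\varphi\in L^\infty$ is harmonic and $\eta$ is continuous with compact support, then $\eta\ast\varphi$ is uniformly continuous and harmonic, hence constant. As $\varphi$ is a weak$^*$ limit of such functions, it is constant too. Now $\mu$ is a Choquet--Deny measure, as one sees from functions independent of the second variable. So $\mu$ is ergodic.

Assume \eqref{Ch}. Let $H$ be the closed subgroup of $G\times\Z$ generated by $\supp\mu\times\set{1}$, and let $N=\set{x\colon(x,0)\in H}$. The closed subgroup $N$ is normalized by $\supp\mu$, so it is normal, and $\supp\mu$ lies in a single coset of $N$. Hence $G/N$ has a dense cyclic subgroup and is Abelian, and each of its characters has $\abs{\hmu(\chi)}=1$. Therefore $N=G$ and $H=G\times\Z$. So $\mu\otimes\delta_1$ is adapted, and hence ergodic.

Let $f\in L^1_0(G)$. Choose $\psi_n$ in the unit ball of $L^\infty(G)$ with $\int(f\ast\mu^n)\psi_n\,d\lambda_G=\norm{f\ast\mu^n}_1$. For $k\in\Z$ let $\varphi_k$ be the weak$^*$ limit of $P^{n-k}\psi_n$ along a fixed free ultrafilter. Then $\varphi_k=P\varphi_{k+1}$, so $(x,k)\mapsto\varphi_k(x)$ is harmonic for $\mu\otimes\delta_1$, and thus constant. The non-increasing sequence $\norm{f\ast\mu^n}_1$ therefore has limit $\int f\varphi_0\,d\lambda_G=0$.
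\end{proof}

\section{Entropy Inequalities}
\label{entropy}

\subsection{Locally Compact Groups}
Let $G$ be second countable and let $\mu$ be any probability measure on $G$. For a compact neighborhood $V$ of $e$, define the random set
\[
W_n(V)=\bigcap_{j=0}^{n}X_jVX_j^{-1}.
\]

\begin{definition}
The \emph{Bowen rate\/} $b(\mu)$ is the infimum of the numbers $a>0$ such that, for every compact neighborhood $V$ of $e$,
\[
\PP\bigl[m_G(W_n(V))\gr e^{-an}\bigr]\to1 .
\]
The \emph{covering rate\/} $s(\mu)$ is the infimum of the numbers $a>0$ with the following property: for every $\delta>0$ and all large $n$, there is a set $F\subseteq G$ with at most $e^{an}$ elements and $\mu^n(VF)\gr1-\delta$.
\end{definition}

The covering rate does not depend on the compact neighborhood $V$, since each such neighborhood is covered by finitely many right translates of any other.

\begin{theorem}\label{general}
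For every stationary measure $\nu$ on a $G$-space $Y$,
\[
h_\mu(\nu)\ls b(\mu)+s(\mu).
\]
\end{theorem}

\begin{proof}
We may assume that $h_\mu(\nu)>0$ and that $b=b(\mu)$ and $s=s(\mu)$ are finite. Fix $0<t<h_\mu(\nu)$.

Let $\varPi$ be the measure $d\mu(g)\,d(g\nu)(y)$ on $G\times Y$. Its marginals are $\mu$ and $\nu$, and $h_\mu(\nu)=D(\varPi\,\Vert\,\mu\otimes\nu)$ by the chain rule. By the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}, this is the supremum of
\begin{equation}\label{DV}
\int\psi\,d\varPi-\log\int e^{\psi}\,d(\mu\otimes\nu)
\end{equation}
over bounded continuous real functions $\psi$. By dominated convergence, compactly supported ones suffice. Choose such a $\psi$ making \eqref{DV} larger than $t$, and set
\[
\phi(g,y)=\psi(g,y)-\log\int_G e^{\psi(g',y)}\,d\mu(g').
\]
Then $\phi$ is bounded, and continuous in $y$ uniformly in $g$. Moreover,
\begin{equation}\label{phi}
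\int_G e^{\phi(g,y)}\,d\mu(g)=1\quad(y\in Y),\qquad\text{and}\qquad\int\phi\,d\varPi>t,
\end{equation}
the latter by Jensen's inequality. Let $0<\epsilon<t$. Since $Y$ is compact, there is a compact neighborhood $V$ of $e$ such that $\abs{\phi(g,uy)-\phi(g,y)}\ls\epsilon$ for all $u\in V$, $g\in G$ and $y\in Y$.

Define the random function
\[
S_n(y)=\sum_{j=1}^n\phi\bigl(g_j,X_{j-1}^{-1}y\bigr)\qquad(y\in Y).
\]
We need three of its properties. First, integrating successively over $g_n,\ldots,g_1$ and using \eqref{phi},
\begin{equation}\label{S1}
\E\,e^{S_n(y)}=1\qquad\text{for each fixed }y\in Y.
\end{equation}
Second, let $y$ have law $\nu$ and be independent of the walk. Then $g_{j+1}\cdots g_ny$ has law $\nu$ and is independent of $g_j$, so the pair $(g_j,X_{j-1}^{-1}X_ny)$ has law $\varPi$. Hence
\begin{equation}\label{S2}
\int_Y\E\,S_n(X_ny)\,d\nu(y)>nt .
\end{equation}
Third, $X_{j-1}^{-1}uy=(X_{j-1}^{-1}uX_{j-1})X_{j-1}^{-1}y$, so the choice of $V$ gives
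\begin{equation}\label{S3}
\abs{S_n(uy)-S_n(y)}\ls n\epsilon\qquad(u\in W_n(V),\ y\in Y).
\end{equation}

Choose $0<\delta<1/4$ with $2\delta\norm{\phi}_\infty<\epsilon$. For large $n$ there is a set $F_n$ with at most $e^{n(s+\epsilon)}$ elements such that the event
\[
\varOmega_n=\bigl\lbrace X_n\in VF_n\ \text{ and }\ m_G(W_n(V))\gr e^{-n(b+\epsilon)}\bigr\rbrace
\]
has probability at least $1-2\delta$. By \eqref{S2}, $\int\E[\mathbf{1}_{\varOmega_n}S_n(X_ny)]\,d\nu(y)\gr n(t-\epsilon)>0$. Jensen's inequality, conditionally on $\varOmega_n$, then yields
\begin{equation}\label{S4}
\int_Y\E\bigl[\mathbf{1}_{\varOmega_n}e^{S_n(X_ny)}\bigr]\,d\nu(y)\gr\tfrac12\,e^{n(t-\epsilon)} .
\end{equation}
Since $W_n(V)\subseteq V$, on $\varOmega_n$ the set $W_n(V)X_n$ lies in the non-random set $V^2F_n$. Using \eqref{S1}, the right invariance of $m_G$, and then \eqref{S3} and \eqref{S4}, we obtain
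\begin{align*}
m_G(V^2)\,e^{n(s+\epsilon)}\gr m_G(V^2F_n)
&=\int_Y\E\int_{V^2F_n}e^{S_n(xy)}\,dm_G(x)\,d\nu(y)\\
&\gr\int_Y\E\Bigl[\mathbf{1}_{\varOmega_n}\int_{W_n(V)}e^{S_n(uX_ny)}\,dm_G(u)\Bigr]d\nu(y)\\
&\gr\tfrac12\,e^{-n(b+2\epsilon)}\,e^{n(t-\epsilon)} .
\end{align*}
Letting $n\to\infty$ gives $t\ls b+s+4\epsilon$. As $\epsilon$ and $t$ were arbitrary, the Theorem follows.
\end{proof}

\begin{corollary}\label{zero}
If $\mu$ is adapted and $b(\mu)=s(\mu)=0$, then $\mu$ is ergodic. If \eqref{Ch} holds as well, then $\mu$ is mixing.
\end{corollary}

\begin{proof}
The walk with law $\mu\otimes\delta_1$ on $G\times\Z$ is $(X_n,n)$, so both its rates vanish too. Apply Theorem \ref{general} and Lemma \ref{stiff} to it, and then Lemma \ref{spacetime}.
\end{proof}

\subsection{Lie Groups}

\begin{theorem}\label{ruelle}
Let $\mu$ be a probability measure with finite first moment on a connected Lie group $G$. Then every stationary measure $\nu$ on a $G$-space satisfies
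\[
h_\mu(\nu)\ls\abs{\gamma_1}+\cdots+\abs{\gamma_d}.
\]
\end{theorem}

This follows at once from Theorem \ref{general} and the next two lemmas. The negative exponents account for the Bowen rate, and the positive ones for the covering rate.

\begin{lemma}\label{bowen}
Let $G$ be any Lie group, and suppose that $\log^+\norm{\Ad g^{\pm1}}$ are $\mu$-integrable. Then $b(\mu)\ls\sum_i\gamma_i^-$.
\end{lemma}

\begin{lemma}\label{cover}
Let $G$ be a connected Lie group, and suppose that $\mu$ has finite first moment. Then $s(\mu)\ls\sum_i\gamma_i^+$.
\end{lemma}

\begin{proof}[Proof of Lemma \textup{\ref{bowen}}]
If $G$ is discrete, then $b(\mu)=0$, so let $d\gr1$. Given $V$, choose $r>0$ such that $\exp$ maps the closed ball of radius $r$ in $\fg$ into $V$ and is a diffeomorphism near that ball. On this ball $m_G$ is comparable to Lebesgue measure. By Fact \ref{met}, almost surely $\fg$ has a basis of unit vectors $v_i$ with $n^{-1}\log\norm{\Ad(X_n)^{-1}v_i}\to-\gamma_i$. Put
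\[
M_i(n)=\max_{0\ls j\ls n}\norm{\Ad(X_j)^{-1}v_i},
\]
so that $n^{-1}\log M_i(n)\to\gamma_i^-$. If $v=\sum_it_iv_i$ with $\abs{t_i}\ls r/(dM_i(n))$, then $\norm{\Ad(X_j)^{-1}v}\ls r$ for $0\ls j\ls n$, and so $\exp v\in W_n(V)$. Hence $m_G(W_n(V))\gr c(\omega)\prod_iM_i(n)^{-1}$, with $c(\omega)>0$ independent of $n$.
\end{proof}

For Lemma \ref{cover} we need a linear model of the group. It is assembled from classical structure theory in the Appendix.

\begin{proposition}\label{linear}
A simply connected Lie group $G$ admits a continuous homomorphism $\rho\colon G\to\GL_p(\R)$ with closed image and discrete kernel $\varGamma$, such that $\#\set{z\in\varGamma\colon\abs{z}\ls k}$ is bounded by a polynomial in $k$.
\end{proposition}

\begin{proof}[Proof of Lemma \textup{\ref{cover}}]
We may assume that $G$ is simply connected. Indeed, take for $C$ the image of a generating neighborhood of the universal cover, and lift $\mu$ by a Borel section preserving word length. The lift has finite first moment and the same exponents, and coverings upstairs project to coverings in $G$.

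Let $\rho$ be as in Proposition \ref{linear}, and let $H$ be the Zariski closure of $\rho(G)$ in $\GL_p(\R)$. Its Lie algebra $\fh$ contains $\fg$, and $[\fh,\fh]=[\fg,\fg]$ by a theorem of Chevalley \cite[7.9]{Bor}. So $G$ acts trivially on $\fh/\fg$, and the exponents on $\fh$ are the $\gamma_i$ together with some zeros. Write $\varLambda=\sum_i\gamma_i^+$ and
\[
J(x)=\prod_i\max\set{1,\sigma_i(\Ad_{\fh}x)}\qquad(x\in H).
\]
Then $n^{-1}\log J(\rho(X_n))\to\varLambda$ almost surely. Fix $\epsilon>0$ and $0<\delta<1/3$. The constants $c_1,c_2,\ldots$ below do not depend on $n$.

\smallskip\noindent\emph{Step 1: the typical positions.}
Let $\mathbf{E}(\omega)=(E_\gamma(\omega))_\gamma$ be the splitting of $\R^p$ given by Fact \ref{met} for $\rho$. We view it as a point in a product of Grassmannians. The orbits of the real algebraic group $H$ on this product are locally closed, so they are separated by countably many invariant Borel sets \cite[2.1.14 and 3.1.3]{Zim}. The orbit $H\mathbf{E}(\omega)$ is $\theta$-invariant. By ergodicity of $\theta$, it is almost surely a fixed orbit $H\mathbf{E}_0$. Choose a compact set $Q\subseteq H$ with $\PP[\mathbf{E}\in Q\mathbf{E}_0]\gr1-\delta$.

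Let $\varOmega_n$ be the set of $\omega$ for which $\mathbf{E}(\omega)$ and $\mathbf{E}(\theta^n\omega)$ both lie in $Q\mathbf{E}_0$,
\[
\abs{X_n}\ls(\ell(\mu)+1)n,\qquad J(\rho(X_n))\ls e^{n(\varLambda+\epsilon)},
\]
and $\bigl\lvert\log\norm{\rho(X_n)^{-1}v}+n\gamma\bigr\rvert\ls n\epsilon$ for all $\gamma$ and all unit vectors $v\in E_\gamma(\omega)$. Then $\PP(\varOmega_n)\gr1-3\delta$ for large $n$. Put $T_n=\set{X_n(\omega)\colon\omega\in\varOmega_n}$, fix $\omega'\in\varOmega_n$, and let $x'=\rho(X_n(\omega'))$.

Let $\omega\in\varOmega_n$ and $x=\rho(X_n(\omega))$. There is $q\in QQ^{-1}$ with $q\mathbf{E}(\theta^n\omega)=\mathbf{E}(\theta^n\omega')$. The element $w=xq^{-1}(x')^{-1}$ maps $E_\gamma(\omega')$ onto $E_\gamma(\omega)$. The factors $e^{-n\gamma}$ and $e^{n\gamma}$ cancel, so on this subspace $w$ changes lengths by a factor of at most $c_1e^{2n\epsilon}$ in either direction. The projections associated with the splittings in $Q\mathbf{E}_0$ are uniformly bounded, and so $\norm{w^{\pm1}}\ls c_2e^{2n\epsilon}$. Writing $B(R)=\set{w\in H\colon\norm{w^{\pm1}}\ls R}$, we have shown that
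\begin{equation}\label{typical}
\rho(T_n)\subseteq B(c_2e^{2n\epsilon})\,x'\,QQ^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: covering in $H$.}
Fix a compact symmetric neighborhood $O_1$ of the identity in $H$, and let $O=O_1^2$. For $T\subseteq H$, let $\mathcal{N}(T)$ be the least number of right translates of $O$ needed to cover $T$.

Choose $0<\eta<1$ such that $O$ contains every $w\in H$ with $\norm{w-1}\ls\eta$. If $w,w'\in B(R)$ and $\norm{w-w'}\ls\eta/R$, then $w'\in Ow$. Counting $\eta/R$-separated matrices of norm at most $R$ gives
\begin{equation}\label{N1}
\mathcal{N}(B(R))\ls c_3R^{2p^2}\qquad(R\gr1).
\end{equation}
Next let $W=O_1\cap(x')^{-1}O_1x'$. As in the proof of Lemma \ref{bowen}, a box along the singular directions of $\Ad_{\fh}x'$ shows that $m_H(W)\gr1/(c_4J(x'))$. Take a maximal family of points $q_k\in QQ^{-1}$ for which the sets $Wq_k$ are disjoint. It has at most $m_H(O_1QQ^{-1})/m_H(W)$ members, and the sets $W^2q_k$ cover $QQ^{-1}$. Since $x'W^2q_k\subseteq Ox'q_k$,
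\begin{equation}\label{N2}
\mathcal{N}(x'QQ^{-1})\ls c_5J(x').
\end{equation}
As $B(R)O\subseteq B(c_6R)$, it follows from \eqref{typical}, \eqref{N1} and \eqref{N2} that
\begin{equation}\label{N3}
\mathcal{N}(\rho(T_n))\ls c_7\exp\bigl(n(\varLambda+\epsilon+4p^2\epsilon)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: covering in $G$.}
Since $\rho(G)$ is closed, $\rho$ induces a homeomorphism of $G/\varGamma$ onto it. So there is a compact neighborhood $V$ of $e$ in $G$ with $\rho^{-1}(O^2)\subseteq V\varGamma$. If $t,t'\in T_n$ have their images in the same right translate of $O$, then $t'=vzt$ with $v\in V$ and $z\in\varGamma$. Here $\abs{z}\ls\abs{v}+\abs{t}+\abs{t'}\ls c_8n$, which leaves polynomially many choices for $z$. Thus the number of right translates of $V$ needed to cover $T_n$ exceeds the bound \eqref{N3} by at most a polynomial factor. These translates carry $\mu^n$-mass at least $1-3\delta$. Since $\delta$ and $\epsilon$ were arbitrary, $s(\mu)\ls\varLambda$.
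\end{proof}

\section{Ergodicity and Mixing in Almost Connected Groups}
\label{connected}

\begin{theorem}\label{main}
Let $G$ be an almost connected locally compact group, and let $\mu$ be a probability measure on $G$ with finite first moment and $\int\log\varDelta_G\,d\mu\gr0$.
\begin{enumerate}
\item[(i)] $\mu$ is ergodic if and only if $\mu$ is adapted, $G$ is amenable, and \eqref{D} holds.
\item[(ii)] $\mu$ is mixing if and only if it is ergodic and satisfies \eqref{Ch}.
\end{enumerate}
If $G$ is a Lie group, $\mu$ is ergodic if and only if it is adapted and all its exponents vanish.
\end{theorem}

We first draw the consequence of Theorem \ref{ruelle} that we need. We then relate the exponents to \eqref{D}, and finally remove the assumption that $G$ is a Lie group.

\begin{lemma}\label{CD}
Let $G$ be a Lie group with finitely many components. If $\mu$ has finite first moment and all its exponents vanish, then $\mu\otimes\delta_1$ is a Choquet--Deny measure on $G\times\Z$.
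\end{lemma}

\begin{proof}
We show first that $\mu$ itself is a Choquet--Deny measure. The return time $\tau=\min\set{n\gr1\colon X_n\in G^0}$ has finite mean, because $G/G^0$ is a finite group. By Wald's identity, the law $\mu_\tau$ of $X_\tau$ has finite first moment on $G^0$. The walk with law $\mu_\tau$ is $(X_n)$ observed at its successive returns to $G^0$. These times grow linearly, so the exponents of $\mu_\tau$ vanish. By Theorem \ref{ruelle} and Lemma \ref{stiff}, $\mu_\tau$ is a Choquet--Deny measure on $G^0$.

Let $\varphi$ be bounded, uniformly continuous and harmonic for $\mu$, and let $x\in G$. The function $y\mapsto\varphi(xy)$ on $G^0$ is uniformly continuous, and it is harmonic for $\mu_\tau$ by optional stopping. So $\varphi(xX_\tau)=\varphi(x)$ almost surely. Therefore $\varphi(xg_1)=\E[\varphi(xX_\tau)\mid g_1]=\varphi(x)$ almost surely, and $\varphi(xg)=\varphi(x)$ for $g\in\supp\mu$ by continuity.

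The same conclusion applies to $\mu\otimes\delta_1$ on $G\times\R$. A bounded, uniformly continuous, harmonic function on $G\times\Z$ extends to one on $G\times\R$ by linear interpolation in the second variable. The Lemma follows.
\end{proof}

\begin{lemma}\label{drift}
Let $G$ be an amenable Lie group with finitely many components. If $\mu$ is adapted, has finite first moment, and satisfies \eqref{D}, then all its exponents vanish.
\end{lemma}

\begin{proof}
Let $\fa$ be an $\Ad(G)$-invariant subspace of $\fg$. The closed subgroup $N$ generated by $\exp\fa$ is normal, and it acts trivially on $\fg/\fa$. Its Lie algebra $\fn\supseteq\fa$ therefore satisfies $[\fg,\fn]\subseteq\fa$, so $G$ acts on $\fn/\fa$ through the finite group $G/G^0$. Hence the determinant of $\Ad g$ on $\fg/\fa$ has modulus $\varDelta_{G/N}(gN)^{-1}$. By \eqref{D}, the exponents on $\fg/\fa$ have sum zero. The same then holds on every factor $(\pi,E)$ of a composition series of $\fg$. It remains to show that the exponents on such a factor are all equal.

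Since $\mu$ is adapted, $\supp\mu$ acts irreducibly on $E$. By Furstenberg's formula (\cite{Fur2}; see \cite[Theorem 4.28]{BQ}), the largest exponent is $\int\alpha\,d\mu$, where
\[
\alpha(g)=\int\log\frac{\norm{\pi(g)v}}{\norm{v}}\,d\kappa(\R v)
\]
and $\kappa$ is any stationary measure on the projective space of $E$. By amenability we may take $\kappa$ invariant, and then $\alpha$ is a homomorphism. The same formula for $\check\mu$ shows that the negative of the smallest exponent of $\mu$ is $\int\alpha\,d\check\mu=-\int\alpha\,d\mu$. So the largest and the smallest exponents agree.
\end{proof}

Let $\mathcal{K}$ be the family of compact normal subgroups $K$ of $G$ for which $G/K$ is a Lie group. If $G$ is almost connected, these quotients have finitely many components, and by the Gleason--Yamabe theorem every neighborhood of $e$ contains a member of $\mathcal{K}$ \cite{MZ}.

\begin{lemma}\label{quot}
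A probability measure on an almost connected group $G$ is ergodic, or mixing, if and only if its image in $G/K$ has the same property for every $K\in\mathcal{K}$.
\end{lemma}

\begin{proof}
The $K$-invariant functions in $L^1_0(G)$ form an isometric copy of $L^1_0(G/K)$, on which $\mu$ acts through its image in $G/K$. The union of these subspaces is dense in $L^1_0(G)$, and convolution by a probability measure is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Passing to the quotient by a compact normal subgroup does not change the modular function. So the hypotheses hold for the image of $\mu$ in each $G/K$, $K\in\mathcal{K}$.

Suppose that $\mu$ is ergodic. By Lemma \ref{easy}, it is adapted and $G$ is amenable. Fix $K\in\mathcal{K}$. The exponents of the image of $\mu$ in $G/K$ are non-negative by Proposition \ref{nonneg}, and their sum is non-positive by \eqref{sum}. So they all vanish. Now let $N$ be a closed normal subgroup. The exponents vanish on the quotient $G/NK$ of $G/K$ as well. Since $NK/N$ is compact, $\varDelta_{G/N}(gN)=\varDelta_{G/NK}(gNK)$. Applying \eqref{sum} to $G/NK$ gives \eqref{D}.

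Conversely, suppose that $\mu$ is adapted, $G$ is amenable, and \eqref{D} holds. These properties pass to each $G/K$, and so does \eqref{Ch} when it holds. By Lemmas \ref{drift}, \ref{CD} and \ref{spacetime}, the image of $\mu$ in $G/K$ is ergodic, and it is mixing under \eqref{Ch}. Lemma \ref{quot} transfers this to $\mu$. This proves (i) and the sufficiency in (ii). The necessity in (ii) is part of Lemma \ref{easy}.

Finally, let $G$ be a Lie group. Taking $K=\set{e}$ above shows that an ergodic $\mu$ is adapted and has vanishing exponents. The converse follows from Lemmas \ref{CD} and \ref{spacetime}.
\end{proof}

The following statements carry no hypothesis on the modular function.

\begin{corollary}\label{symm}
Let $\mu$ be an adapted probability measure with finite first moment on an almost connected locally compact group $G$.
\begin{enumerate}
\item[(i)] $\mu$ and $\check\mu$ are both ergodic if and only if $G$ is amenable and \eqref{D} holds.
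\item[(ii)] If $\mu$ is centered, it is ergodic if and only if $G$ is amenable.
\item[(iii)] If $\mu$ is symmetric and $G$ is connected, $\mu$ is mixing if and only if $G$ is amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
At least one of $\mu$ and $\check\mu$ satisfies the sign condition of Theorem \ref{main}. If \eqref{D} holds for one of them, then \eqref{D} and the sign condition hold for both. This gives (i). A centered measure satisfies \eqref{D}, which gives (ii). For (iii), a symmetric measure is centered, so we only have to check \eqref{Ch}. If $\abs{\hmu(\chi)}=1$, then $\chi$ is constant on the symmetric set $\supp\mu$. So $\chi^2=1$ on $\supp\mu$, hence on $G$, and $\chi=1$ by connectedness.
\end{proof}

\section{Ergodicity and the Rate of Escape}
\label{escape}

We now allow infinitely many components.

\begin{theorem}\label{speed}
Let $\mu$ be an adapted probability measure with finite first moment on a compactly generated Lie group $G$. If $\ell(\mu)=0$, then $\mu$ is ergodic, and it is mixing exactly when \eqref{Ch} holds. Conversely, if $\mu$ is centered and ergodic, then $\ell(\mu)=0$.
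\end{theorem}

\begin{proof}
A maximal disjoint family of sets $Cx$, $x\in C^k$, shows that
\begin{equation}\label{ball}
C^k\text{ is covered by at most }m_G(C^{k+1})/m_G(C)\text{ right translates of }C^2 .
\end{equation}
This number grows at most exponentially in $k$, so $\ell(\mu)=0$ implies $s(\mu)=0$. Also $\log^+\norm{\Ad x^{\pm1}}$ is at most a constant times $\abs{x}$. So $\ell(\mu)=0$ makes all the exponents vanish, and $b(\mu)=0$ by Lemma \ref{bowen}. Corollary \ref{zero} and Lemma \ref{easy} now give the first assertion.

The converse is due to Karlsson and Ledrappier \cite{KL}; we include a proof for the notion of harmonic function used here. Put
\[
T_n(x)=\frac1n\sum_{k=0}^{n-1}\E\bigl(\abs{xX_k}-\abs{X_k}\bigr).
\]
Then $\abs{T_n(x)}\ls\abs{x}$ and $\abs{T_n(yx)-T_n(x)}\ls\abs{y}$. The functions
\[
PT_n(x)-T_n(x)=\tfrac1n\bigl(\E\abs{xX_n}-\abs{x}\bigr)
\]
are uniformly bounded and converge pointwise to $\ell(\mu)$. The space $L^1(G,(1+\abs{x})\,d\lambda_G)$ is stable under left translations and under $f\mapsto f\ast\mu$. Let $T$ be a weak$^*$ cluster point of $(T_n)$ in its dual. Then $PT=T+\ell(\mu)$ almost everywhere.

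For each $y$, the function $x\mapsto T(yx)-T(x)$ is essentially bounded and harmonic, so it is almost everywhere a constant $\alpha(y)$. The map $\alpha$ is a homomorphism. Integrating against a continuous compactly supported density shows that it is continuous. The function $T-\alpha$ is invariant under left translations, hence almost everywhere constant. Therefore $\ell(\mu)=P\alpha-\alpha=\int\alpha\,d\mu=0$.
\end{proof}

Under polynomial growth the same estimate works with a much weaker moment. This covers the almost connected motion groups of \cite{AG}.

\begin{corollary}\label{poly}
Let $G$ be an almost connected group of polynomial growth, and suppose that $\int\log(1+\abs{g})\,d\mu(g)<\infty$. Then $\mu$ is ergodic if and only if it is adapted. It is mixing if and only if it is adapted and satisfies \eqref{Ch}.
\end{corollary}

\begin{proof}
By Lemmas \ref{easy} and \ref{quot}, we need only prove sufficiency, and only for Lie groups. By Guivarc'h's characterization of polynomial growth \cite{Gu1}, all eigenvalues of $\Ad x$ have modulus one for $x\in G^0$, and hence for $x\in G$. On each composition factor of the complexified adjoint representation the traces are bounded, so by Burnside's theorem $G$ acts there as a bounded group. In a suitable basis, $\Ad(G)$ is thus block triangular with unitary diagonal blocks. It follows that $\norm{\Ad x^{\pm1}}\ls c(1+\abs{x})^d$.

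By the Borel--Cantelli lemma, $n^{-1}\log(1+\abs{g_n})\to0$ almost surely. Since $\abs{X_n}\ls n\max_{j\ls n}\abs{g_j}$, also $n^{-1}\log(1+\abs{X_n})\to0$. So the exponents vanish, and $b(\mu)=0$ by Lemma \ref{bowen}. By \eqref{ball} and polynomial growth, $s(\mu)=0$. Apply Corollary \ref{zero}.
\end{proof}

\section{Weak Mixing}
\label{weak}

In each of the results above, mixing amounts to ergodicity together with \eqref{Ch}. Rosenblatt's question is therefore settled for these measures by the following simple observation.

\begin{proposition}\label{wmix}
On any locally compact group, a weakly mixing probability measure is ergodic and satisfies \eqref{Ch}.
\end{proposition}

\begin{proof}
If $\varphi$ is harmonic, then $\int(f\ast\mu^k)\varphi\,d\lambda_G=\int f\varphi\,d\lambda_G$ for all $k$. Weak mixing makes this zero for all $f\in L^1_0(G)$, so $\varphi$ is constant. Condition \eqref{Ch} follows from \eqref{char}.
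\end{proof}

\begin{corollary}\label{wm}
Weak mixing is equivalent to mixing for the measures in Theorem \textup{\ref{main}} and Corollary \textup{\ref{poly}}, and for centered measures on compactly generated Lie groups. In particular, the two are equivalent for every probability measure with finite first moment on a unimodular almost connected group.\qed
\end{corollary}

\section{Final Remarks}
\label{final}

For an adapted measure with finite first moment on a connected Lie group, there are three cases. If some exponent is negative, the measure is not ergodic. If all exponents vanish, it is ergodic. In the remaining case they are non-negative and not all zero, which by \eqref{sum} requires $\int\log\varDelta_G\,d\mu<0$.

On the group of maps $t\mapsto at+b$, $a>0$, spread-out measures in this last case are ergodic \cite{Rau}, although \eqref{D} fails for them. So Theorem \ref{main} needs its sign condition. The following example shows that singular measures with the same exponents can behave differently, and also that \eqref{EI} is sharp.

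\begin{example*}
Let $2<a<a'<4$ with $\log a/\log a'$ irrational. Put $f_1(t)=at$, $f_2(t)=a'(t-1)+1$, and $\mu=\frac12(\delta_{f_1}+\delta_{f_2})$. The conjugates of the commutator of $f_1$ and $f_2$ include arbitrarily small non-zero translations, so $\mu$ is adapted. Its exponents are $\frac12\log(aa')$ and $0$.

Let $A\subseteq[0,1]$ be the Cantor set with $A=f_1^{-1}A\cup f_2^{-1}A$. The gap between these two pieces has length $\eta=1-1/a-1/a'$. With $I=(-a\eta,1+a\eta)$, one has $f_i^{-1}I\subseteq I$ and $A\cap f_i^{-1}I=f_i^{-1}A$. Hence $F\cap I=A$ implies $f_iF\cap I=A$, for any set $F$. The sets $X_nA$ increase with $n$, and the closure $F(\omega)$ of their union satisfies $F(\omega)\cap I=A$ and $F(\omega)=g_1F(\theta\omega)$. Its law $\nu$ is thus a stationary measure on the $G$-space of non-empty closed subsets of $\R\cup\set{\infty}$.

The point $z=f_2(1/a)=-a'\eta$ always lies in $f_2F(\omega)$. It never lies in $f_1F(\omega)$, because $z/a\in I\smallsetminus A$. So $f_1\nu$ and $f_2\nu$ are mutually singular, and $h_\mu(\nu)=\log2$. As $\nu$ is not invariant, the harmonic function $x\mapsto\int\psi(xy)\,d\nu(y)$ is non-constant for some continuous $\psi$. Thus $\mu$ is not ergodic.

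The measure $\check\mu$ has exponents $0$ and $-\frac12\log(aa')$, and its stationary measure on $A$ also has entropy $\log2$. Letting $a,a'\downarrow2$, we see that the coefficient $1$ in \eqref{EI} is optimal both for the positive and for the negative exponents.
\end{example*}

Lastly, Theorem \ref{speed} does not extend to all compactly generated groups. Let $G=(\Z/2\Z)^{\Z^3}\rtimes\Z^3$, with the full compact product as its normal subgroup; see \cite{JR} for groups of this kind. Let $\mu$ be uniform on the six unit translations and the element that switches the lamp at the origin. Then $\mu$ is symmetric and adapted, and $\ell(\mu)=s(\mu)=0$. As in \cite{KV}, the lamp at the origin eventually stops changing. The probability that it ends up lit is a continuous, non-constant harmonic function of the starting point. So the Bowen rate cannot be dropped from Theorem \ref{general}. What is special to Lie groups is that the Bowen rate vanishes whenever the rate of escape does.

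\appendix
\section*{Appendix}

\begin{proof}[Proof of Proposition \textup{\ref{linear}}]
Write $G=R\rtimes S$, with $R$ solvable, $S$ semisimple, and both simply connected. Let $\varGamma$ be the kernel of the natural homomorphism from $S$ into the simply connected complex group with the complexified Lie algebra. Then $\varGamma$ is discrete and central in $S$, the group $S/\varGamma$ is linear, and every finite-dimensional representation of $S$ is trivial on $\varGamma$. In particular $\varGamma$ acts trivially on $R$, so it is central in $G$, and $G/\varGamma=R\rtimes(S/\varGamma)$.

We use three classical results. A simply connected solvable Lie group has a faithful finite-dimensional representation. A connected Lie group has one as soon as its radical and a Levi subgroup do. For these two see \cite[Chapter XVIII]{Hoch}. Finally, a connected Lie group with a faithful representation has a faithful representation with closed image \cite{Goto}. Together they give $\rho$ with closed image and kernel $\varGamma$.

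It remains to count. Let $S=KAN$ be an Iwasawa decomposition. Here $K=K_0\times\R^r$ with $K_0$ compact, and the center $Z$ of $S$ is a discrete cocompact subgroup of $K$ \cite[Chapter VI]{Kn}. For $x\in S$, let $q(x)\in\R^r$ be the second coordinate of the $K$-component of $x$. Then $q(xy)=q(x)$ for $y\in AN$, and $q(xz)=q(x)+q(z)$ for $z\in Z$. So $q(cx)-q(x)$ is a continuous function of $c\in S$ and of the class of $x$ in the compact space $S/ZAN$. Its norm is therefore bounded by a constant $M$ when $c$ ranges over the projection $C'$ of $C$ to $S$.

If $z\in\varGamma$ and $\abs{z}\ls k$, then $z\in(C')^k$, and hence $\norm{q(z)}\ls Mk$. Since $Z$ is discrete in $K_0\times\R^r$, there are $O((1+k)^r)$ such elements.
\end{proof}

\end{document}
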